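\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\begin{center}
{\LARGE{\bf Polarizabilities of the nucleon and the parity content of
multi-pion photo-absorption}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The sum rules for the polarizabilities $\alpha$, $\beta$ and $\gamma_\pi$ of the nucleon require the photo-absorption cross section separated by parity. For final states other than $\pi N$ this separation has been taken from models or adjusted to the data. We determine exactly how much of it follows from unitarity. In each partial wave the absorption is the sum of an explicit function of the CGLN amplitudes and the $\pi N$ scattering amplitude, and a non-negative remainder. The explicit part contains the resonance poles with their full residues, and it is exact in every two-channel model. The sum of the remainders is fixed by the measured helicity dependent cross sections. This leads to a closed expression for the region allowed for the $s$-channel parts of $(\alpha,\beta,\gamma_\pi)$, without resonance shapes, branching ratios or an assumed $E1/M1$ ratio. Every point of the region is compatible with unitarity and the same data. An estimate based on the MAID2007 parameters indicates that the single-pion phases force a large nonresonant two-pion cross section into the parity-changing $J^P=3/2^-$ waves.
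\end{abstract}

\section{Introduction}

Dispersion theory expresses the electric polarizability $\alpha$, the magnetic polarizability $\beta$ and the backward spin-polarizability $\gamma_\pi$ of the nucleon through photo-absorption ($s$-channel) and meson exchange ($t$-channel) \cite{baldin60,beft,lvov99}. Schumacher \cite{schumacher09} has listed the individual contributions and obtained $\alpha_p=12.0$ and $\beta_p=1.9$, in units of $10^{-4}\,$fm$^3$. Final states other than $\pi N$ enter that work through two assumptions. The resonances are given Breit-Wigner shapes with a helicity independent branching correction. The nonresonant two-pion cross section is divided into $70\%$ $E1$ and $30\%$ $M1$. The latter ratio was chosen to reproduce the measured polarizabilities, and its theoretical determination was left open. It matters, because a change from $70\%$ to $80\%$ shifts $\alpha_p$ by $0.25$.

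The most complete evaluation at present is that of Cao, Dai and Guo \cite{cao26a,cao26b}. They replace the meson poles of the $t$-channel by dispersive amplitudes and find $\alpha_p=11.17(52)$ and $\beta_p=2.84(52)$. In the $s$-channel the states other than $\pi N$ are still taken from a model. As in \cite{lvov97,drechsel03}, it consists of rescaled single-pion resonances and a separate $\pi\Delta$ background. Holstein and Nathan \cite{holstein94} bracketed the multi-pion contribution to $\alpha-\beta$ by trying both parity assignments, and found the limits $-1.10$ and $+1.66$.

The present work replaces these prescriptions by an exact result. Multi-pion states rescatter into $\pi N$ and thereby shift the phase of the single-pion multipole. Since this happens at fixed angular momentum and parity, the measured multipoles carry parity-resolved information on the multi-pion cross section. We extract all of this information and derive the resulting optimal limits for $\alpha$, $\beta$ and $\gamma_\pi$.

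The starting point is Watson's relation \cite{watson54}. {\L}ukaszuk \cite{lukaszuk73,eidelman04} derived from it an inequality between the phase of the pion form factor and the inelastic $e^+e^-$ cross section. For one helicity and one measured channel our lower bound is his inequality, transferred to photoproduction. Two-channel $K$-matrix extensions of Watson's theorem are discussed in \cite{workman05}. What is added here is the complete solution for both helicities and any number of measured channels, the proof that it contains the resonance poles, and the allowed region of the polarizabilities. To our knowledge these results are new.

\section{Outline of the method}

We work to lowest order in the electric charge and assume that the strong interaction is invariant under parity, time reversal and isospin rotations. The nucleon mass is $m$, the photon lab energy is $\omega$, and $W^2=m^2+2m\omega$. A partial wave is labeled by $n=(J,P,I)$. Its parity factor is $P_n=-1$ for $E1,M2,\dots$ transitions and $P_n=+1$ for $M1,E2,\dots$ transitions. The total helicity is $\lambda=1/2$ or $3/2$, where only $\lambda=1/2$ occurs for $J=1/2$.

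For $J=l+\frac12$ Walker's helicity elements \cite{walker69} are
\begin{align}
A_{l+}&=\tfrac12[(l+2)E_{l+}+lM_{l+}], & B_{l+}&=E_{l+}-M_{l+},\nonumber\\
A_{(l+1)-}&=\tfrac12[(l+2)M_{(l+1)-}-lE_{(l+1)-}], & B_{(l+1)-}&=E_{(l+1)-}+M_{(l+1)-}.
\end{align}
We absorb the kinematical and isospin factors by defining, for either parity,
\begin{equation}
a_{1/2}=C_I\sqrt{\frac{8\pi q}{k}(l+1)}\;A,\qquad
a_{3/2}=C_I\sqrt{\frac{2\pi q}{k}\,l(l+1)(l+2)}\;B .
\end{equation}
Here $q$ and $k$ are the pion and photon c.m. momenta. The factor is $C_I^2=3$ for the amplitudes $_{p,n}A^{(1/2)}$ and $C_I^2=2/3$ for $A^{(3/2)}$. Then $|a_\lambda|^2$ is the single-pion cross section of the wave. Elastic $\pi N$ scattering in the same wave is described by
\begin{equation}
S_\pi=\eta\,e^{2i\delta}=1+2iT,\qquad \zeta=\im T-|T|^2=\tfrac14(1-\eta^2).
\end{equation}

Let ${\cal H}$ be the Hilbert space of all open hadronic channels of the wave, including the multi-pion continua. In a basis adapted to time reversal the strong $S$-matrix on ${\cal H}$ is unitary and symmetric, so that $S\bar S=1$, where the bar denotes complex conjugation. The photoproduction amplitudes for all channels form a vector $F_\lambda\in{\cal H}$ whose $\pi N$ component is $a_\lambda$. The corresponding elements of the full $S$-matrix are $2iF_\lambda$ times a real kinematical factor. Unitarity at first order in the charge therefore reads \cite{watson54}
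\begin{equation}
F_\lambda=S\,\bar F_\lambda .
\label{watson}
\end{equation}
At second order it states that the imaginary part of the Compton partial wave is, in the same normalization, the absorption matrix
\begin{equation}
\Sigma_{\lambda\lambda'}=\langle F_\lambda,F_{\lambda'}\rangle .
\end{equation}
The diagonal element $\Sigma_{\lambda\lambda}=\sigma^n_\lambda$ is the partial cross section summed over all final states. Our task is to find all matrices $\Sigma$ which are compatible with given $a_\lambda$ and $S_\pi$.

\section{The absorption required by unitarity}

\subsection{Decomposition of the absorption matrix}

Write $a_\lambda e^{-i\delta}=x_\lambda+iy_\lambda$ with real $x_\lambda$ and $y_\lambda$. The result is
\begin{equation}
\Sigma=\hat\Sigma+R,\qquad
\hat\Sigma_{\lambda\lambda'}=\frac{2\,x_\lambda x_{\lambda'}}{1+\eta}
+\frac{2\,y_\lambda y_{\lambda'}}{1-\eta},
\label{main}
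\end{equation}
{\it where $R$ is real, symmetric and positive semidefinite. Conversely, every such $R$ is compatible with unitarity and the given $a_\lambda$ and $S_\pi$. If $\eta<1$ and only one channel besides $\pi N$ is open, then $R=0$.} For $\eta=1$ one has $y_\lambda=0$, and the second term of $\hat\Sigma$ is omitted.

To prove this, let $V$ be the set of vectors $f\in{\cal H}$ with $f=S\bar f$. It is closed under real linear combinations. For $f,g\in V$ we have $\langle f,g\rangle=\langle S\bar f,S\bar g\rangle=\overline{\langle f,g\rangle}$. Hence $V$ is a real Hilbert space, and by (\ref{watson}) it contains the $F_\lambda$. Let $e$ be the basis vector of the $\pi N$ channel and $f_\pi=\langle e,f\rangle$. For complex $z$ define
\begin{equation}
h(z)=\tfrac12\,(z\,e+\bar z\,Se).
\end{equation}
Because of $S\bar S=1$ this vector lies in $V$. For $f\in V$ we have $\langle Se,f\rangle=\langle Se,S\bar f\rangle=\overline{f_\pi}$, and therefore
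\begin{equation}
\langle h(z),f\rangle=\re(\bar z f_\pi),\qquad
h(z)_\pi=\tfrac12\,(z+S_\pi\bar z).
\label{hz}
\end{equation}
The vectors $h_1=h(e^{i\delta})$ and $h_2=h(ie^{i\delta})$ thus have the $\pi N$ components $\frac12(1+\eta)e^{i\delta}$ and $\frac i2(1-\eta)e^{i\delta}$. Eq.~(\ref{hz}) now gives
\begin{gather}
\|h_1\|^2=\tfrac12(1+\eta),\qquad \|h_2\|^2=\tfrac12(1-\eta),\qquad
\langle h_1,h_2\rangle=0,\nonumber\\
\langle h_1,F_\lambda\rangle=x_\lambda,\qquad \langle h_2,F_\lambda\rangle=y_\lambda .
\end{gather}
The orthogonal decomposition of $F_\lambda$ is consequently
\begin{equation}
F_\lambda=\frac{2x_\lambda}{1+\eta}\,h_1+\frac{2y_\lambda}{1-\eta}\,h_2+F^\perp_\lambda ,
\end{equation}
and (\ref{main}) follows with the Gram matrix $R_{\lambda\lambda'}=\langle F^\perp_\lambda,F^\perp_{\lambda'}\rangle$. For $\eta=1$ the vector $h_2$ vanishes, so that $y_\lambda=0$, which is Watson's theorem.

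Every $f\in{\cal H}$ is the sum of $\frac12(f+S\bar f)\in V$ and $\frac12(f-S\bar f)\in iV$, and $V\cap iV=\{0\}$. The real dimension of $V$ therefore equals the number of channels. For two channels and $\eta<1$ the vectors $h_1,h_2$ span $V$, which proves $R=0$. The converse statement is proved by an explicit construction in appendix A.

The diagonal elements $\hat\sigma_\lambda=\hat\Sigma_{\lambda\lambda}$ can be written without phases. From the identity
\[
2i(\im a-T\bar a)=a-S_\pi\bar a=e^{i\delta}[(1-\eta)x+i(1+\eta)y]
\]
we obtain, dropping the index $\lambda$,
\begin{align}
\hat\sigma&=|a|^2+\frac{|\im a-\bar Ta|^2}{\zeta}\label{form1}\\
&=\frac{(\im a)^2}{\im T}+\frac{[\im(\bar Ta)]^2}{\zeta\,\im T}.\label{form2}
\end{align}
Both lines are equal to $[\im T(\re a)^2-2\re T\,\re a\,\im a+(1-\im T)(\im a)^2]/\zeta$. The inequality $\sigma^n_\lambda\ge\hat\sigma_\lambda$ with (\ref{form1}) is the one of {\L}ukaszuk's type.

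\subsection{Further channels and experimental errors}

Suppose that $N$ channels are measured, for instance $\pi N$ and $\eta N$, together with their $N\times N$ block $S_0$ of the $S$-matrix. This block is a symmetric contraction. Its Takagi factorization \cite{horn} is $S_0=U\,{\rm diag}(\eta_c)\,U^T$ with unitary $U$ and $0\le\eta_c\le1$. Extend $U$ by the identity on the other channels. The substitution $F\to U^\dagger F$, $S\to U^\dagger S\bar U$ preserves (\ref{watson}) and $\Sigma$, and it makes $S_0$ diagonal. By (\ref{hz}) the vectors $h_1,h_2$ of different channels are then orthogonal. Hence (\ref{main}) and its converse hold with
\begin{equation}
\hat\Sigma_{\lambda\lambda'}=\sum_{c=1}^N\left[\frac{2\,x_{c\lambda}x_{c\lambda'}}{1+\eta_c}
+\frac{2\,y_{c\lambda}y_{c\lambda'}}{1-\eta_c}\right],\qquad
x_{c\lambda}+iy_{c\lambda}=(U^\dagger F_\lambda)_c .
\label{multi}
\end{equation}
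Adding a channel enlarges the subspace onto which $F_\lambda$ is projected, so it can only increase $\hat\Sigma$. Sections 4 and 5 apply equally to (\ref{main}) and (\ref{multi}).

For $\eta$ close to 1, Eq.~(\ref{main}) amplifies the errors of $y_\lambda$. This is avoided by using $\|F_\lambda-h(z)\|^2\ge0$, which gives for every complex $z$
\begin{equation}
\sigma^n_\lambda\ \ge\ 2\re(\bar z a_\lambda)-\tfrac12\left[|z|^2+\re(\bar z^2S_\pi)\right].
\label{linear}
\end{equation}
At fixed $z$ the right side depends linearly on the data. It may be averaged over an energy bin, and its error follows by linear propagation. Its maximum over $z=z_1+iz_2$ equals $\hat\sigma_\lambda$ and is reached for $h(z)_\pi=a_\lambda$. This means that
\begin{equation}
a=z_1(1+iT)+z_2T\quad\text{implies}\quad \hat\sigma=z_1\re a+z_2\im a .
\label{z12}
\end{equation}
The SAID analysis \cite{arndt02} uses the form $a=c_1(1+iT)+c_2T+(c_3+ic_4)\zeta$ with real functions $c_j$. It is of the type (\ref{z12}) with
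\begin{equation}
z_1=c_1+c_3\im T-c_4\re T,\qquad z_2=c_2-c_3\re T+c_4(1-\im T).
\end{equation}
For this solution $\hat\sigma$ is thus a polynomial in the fitted quantities, and no small denominator occurs.

\subsection{Resonances}

Although no resonance has been introduced, {\it the remainder $R$ has no pole at an inelastic resonance which couples to $\pi N$}. The precise conditions are as follows. Continue all amplitudes from the real axis to a simple pole $W_p$ in the lower half plane. For any amplitude $g$ let $\tilde g(W)=\overline{g(\bar W)}$. These functions are regular at $W_p$, because $\bar W_p$ lies on the physical sheet. With $\epsilon=W_p-W$, and with $f$ denoting the Compton partial wave, we assume the usual factorization of residues,
\begin{equation}
T\simeq\frac{g_\pi^2}{\epsilon},\qquad a_\lambda\simeq\frac{g_\pi g_\lambda}{\epsilon},\qquad
f_{\lambda\lambda'}\simeq\frac{g_\lambda g_{\lambda'}}{\epsilon},
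\end{equation}
together with $g_\pi\neq0$ and $\tilde S_\pi(W_p)\ne0$. For a Breit-Wigner resonance with $\pi N$ branching ratio $b$ one has $\tilde S_\pi(W_p)=1-b$, so the last condition expresses inelasticity.

The continuation of $\Sigma$ is $(f-\tilde f)/2i$, with the pole term $g_\lambda g_{\lambda'}/(2i\epsilon)$. The continuation of $\hat\Sigma$ in (\ref{main}) is
\begin{equation}
\hat\Sigma_{\lambda\lambda'}=
\frac{a_\lambda\tilde a_{\lambda'}+\tilde a_\lambda a_{\lambda'}
-\tilde S_\pi a_\lambda a_{\lambda'}-S_\pi\tilde a_\lambda\tilde a_{\lambda'}}
{1-S_\pi\tilde S_\pi}.
\end{equation}
The numerator is $-\tilde S_\pi g_\pi^2g_\lambda g_{\lambda'}/\epsilon^2+O(1/\epsilon)$ and the denominator is $-2i\tilde S_\pi g_\pi^2/\epsilon+O(1)$. Their ratio has the same pole term as $\Sigma$, so $R$ is regular at $W_p$. The argument applies to broad and overlapping resonances and to any background.

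We now compare with the customary treatment. At a resonance with $T=ib$ the first term of (\ref{form2}) is $(\im a)^2/b$. This is the peak cross section with branching correction used in \cite{schumacher09,arndt90}. It is therefore a lower bound when the couplings are read from the full $\im a$, and the second term of (\ref{form2}) is the least amount that has to be added.

The line shape can be given explicitly for amplitudes of the MAID form \cite{drechsel07} and a Breit-Wigner form of $T$,
\begin{equation}
T=b\sin\varphi\,e^{i\varphi},\qquad
a=v\,(1+iT)+\sqrt b\;r\,e^{i\psi}\sin\varphi\,e^{i\varphi}.
\label{bw}
\end{equation}
Here $\cot\varphi=(M_R^2-W^2)/(M_R\Gamma)$, $v$ is the real Born background, $r$ the real resonance coupling and $\psi$ the additional phase of the resonance. All of these may depend on $W$. As shown in appendix B, the inelastic part of $\hat\sigma$ is
\begin{align}
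\hat\sigma-|a|^2&=L+\frac{b\sin^2\varphi}{1-b}\left[(1-b)\,v-\sqrt b\;r\sin\psi\right]^2,
\label{bwinel}\\
L&=r^2\left[(1-b)\cos^2\psi\,\sin^2\varphi+\tfrac12\sin2\psi\,\sin2\varphi
+\frac{\sin^2\psi}{1-b}\cos^2\varphi\right].
\label{L}
\end{align}
The quantity $L$ is a lower bound for the inelastic cross section whatever the value of $v$. For $\psi=v=0$ one recovers the branching rule $(1-b)r^2\sin^2\varphi$. For $\psi\neq0$ there is an interference term of Fano type \cite{fano61}. There is also a term which survives far from the resonance, with the strength
\begin{equation}
\sigma_{\rm bg}=\frac{r^2\sin^2\psi}{1-b}.
\label{bg}
\end{equation}
The phase of a resonance in single-pion production thus measures a nonresonant inelastic cross section of the same spin and parity.

\section{Helicity and parity dependence of the cross section}

The helicity dependent total cross sections $\sigma_\lambda=\sum_n\sigma^n_\lambda$ have been measured for the test of the GDH sum rule (see \cite{schumacher09} for references). They determine the summed remainders
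\begin{equation}
\rho_\lambda=\sigma_\lambda-\sum_n\hat\sigma^n_\lambda=\sum_nR^n_{\lambda\lambda}\ \ge0,
\qquad \rho_T=\tfrac12(\rho_{1/2}+\rho_{3/2}).
\label{rho}
\end{equation}
The condition $\rho_\lambda\ge0$ is itself a test which the phases of any multipole analysis have to pass. Below the two-pion threshold $\omega_1=0.309$ GeV the remainders vanish.

With $\chi_\lambda=\arg a_\lambda-\delta$, the factor which replaces the branching correction is
\begin{equation}
\frac{\hat\sigma_\lambda}{|a_\lambda|^2}=\frac{2\cos^2\chi_\lambda}{1+\eta}
+\frac{2\sin^2\chi_\lambda}{1-\eta}\ \ge\ \frac{2}{1+\eta}.
\label{factor}
\end{equation}
For $0<\eta<1$ it is independent of the helicity, as was assumed for the branching correction in \cite{schumacher09}, only if $\sin^2\chi_{1/2}=\sin^2\chi_{3/2}$.

The backward sum rules contain the parity-weighted cross sections $d_\lambda=\sum_nP_n\sigma^n_\lambda$. Let $\hat d_\lambda=\sum_nP_n\hat\sigma^n_\lambda$. {\it The values compatible with unitarity and with given $a_\lambda$, $S_\pi$ and $\sigma_\lambda$ are exactly}
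\begin{equation}
d_\lambda=\hat d_\lambda+\xi_\lambda\,\rho_\lambda,\qquad -1\le\xi_{1/2},\,\xi_{3/2}\le1 .
\label{xi}
\end{equation}
Indeed, $|\sum_nP_nR^n_{\lambda\lambda}|\le\rho_\lambda$ because all $R^n_{\lambda\lambda}$ are non-negative. Conversely, choose $R$ diagonal with elements $\frac12(1+\xi_\lambda)\rho_\lambda$ in the $P_{13}$ wave and $\frac12(1-\xi_\lambda)\rho_\lambda$ in the $D_{13}$ wave, and $R=0$ elsewhere. Appendix A supplies unitary amplitudes with these remainders, and they reproduce all the given data.

This answers the question of the $E1/M1$ ratio as far as these data allow. Let $\sigma_{\rm in}$ be the helicity averaged cross section for all final states other than $\pi N$. Let $\hat\sigma_{\rm in}^\pm$ be the helicity average of $\sum(\hat\sigma^n_\lambda-|a^n_\lambda|^2)$ over the waves with $P_n=\pm1$. The parity-changing fraction $f_-$ of $\sigma_{\rm in}$ then has the exact range
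\begin{equation}
\frac{\hat\sigma^-_{\rm in}}{\sigma_{\rm in}}\ \le\ f_-\ \le\ 1-\frac{\hat\sigma^+_{\rm in}}{\sigma_{\rm in}}.
\label{fraction}
\end{equation}
If a wave is poorly known, $\hat\sigma^n_\lambda$ may be replaced throughout by any smaller number, such as $|a_\lambda|^2$ or the right side of (\ref{linear}). The limits then become wider but remain valid.

\section{Polarizabilities}

We use the Baldin sum rule \cite{baldin60} and the $s$-channel parts of the backward sum rules \cite{beft,lvov99}. With $\sigma_T=\frac12(\sigma_{1/2}+\sigma_{3/2})$ they read
\begin{align}
\alpha+\beta&=\frac1{2\pi^2}\int\sigma_T\,\frac{d\omega}{\omega^2},\label{sr1}\\
(\alpha-\beta)^s&=-\int K\,(d_{1/2}+d_{3/2})\,d\omega,\label{sr2}\\
\gamma_\pi^s&=\int c\,K\,(d_{3/2}-d_{1/2})\,d\omega,\label{sr3}
\end{align}
where
\begin{equation}
K=\frac{w}{4\pi^2\omega^2},\qquad w=\sqrt{1+\frac{2\omega}{m}},\qquad
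c=\frac1\omega+\frac1m .
\end{equation}
The $t$-channel parts of $\alpha-\beta$ and $\gamma_\pi$ are added separately and are not affected by our analysis. The following statements hold for the complete integrals, and also for their parts below any energy $\Lambda$.

Let $\hat\alpha$, $\hat\beta$ and $\hat\gamma_\pi$ be the values obtained from (\ref{sr1})--(\ref{sr3}) with $\hat\sigma^n_\lambda$ in place of $\sigma^n_\lambda$. They depend only on the CGLN amplitudes and the $\pi N$ amplitudes. Define
\begin{equation}
D=(\alpha-\beta)^s-(\hat\alpha-\hat\beta),\qquad G=\gamma_\pi^s-\hat\gamma_\pi .
\end{equation}
{\it A pair $(D,G)$ is compatible with unitarity and the data at every energy if and only if}
\begin{equation}
\mu D+\nu G\ \le\ \int K\left[\,\rho_{1/2}\,|\mu+\nu c|+\rho_{3/2}\,|\mu-\nu c|\,\right]d\omega
\quad\text{\it for all real }\mu,\nu .
\label{region}
\end{equation}

For the proof we insert (\ref{xi}) into (\ref{sr2}) and (\ref{sr3}), which gives
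\begin{equation}
\mu D+\nu G=-\int K\left[\xi_{1/2}\,\rho_{1/2}\,(\mu+\nu c)
+\xi_{3/2}\,\rho_{3/2}\,(\mu-\nu c)\right]d\omega .
\end{equation}
The maximum over the functions $|\xi_\lambda(\omega)|\le1$ is the right side of (\ref{region}). It is attained for $\xi_{1/2}=-{\rm sign}(\mu+\nu c)$ and $\xi_{3/2}=-{\rm sign}(\mu-\nu c)$. The admissible functions form a convex and weak-$*$ compact set, and $K\rho_\lambda$ and $cK\rho_\lambda$ are integrable. The attainable pairs $(D,G)$ therefore form a compact convex set in the plane. Such a set is the intersection of its supporting half planes, which completes the proof.

Taking $\nu=0$ and using (\ref{sr1}), we obtain the optimal limits
\begin{equation}
\frac1{4\pi^2}\int(1-w)\,\rho_T\,\frac{d\omega}{\omega^2}\ \le\
\alpha^s-\hat\alpha\ \le\ \frac1{4\pi^2}\int(1+w)\,\rho_T\,\frac{d\omega}{\omega^2}.
\label{alpha}
\end{equation}
The same limits hold for $\beta^s-\hat\beta$, the upper limit of one quantity being reached together with the lower limit of the other. They require only unpolarized total cross sections in addition to the amplitudes. With
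\begin{equation}
X=2\int K\rho_T\,d\omega,\qquad Y_\lambda=\int cK\rho_\lambda\,d\omega,\qquad
c_1=c(\omega_1)=0.85\ {\rm fm},
\end{equation}
we have $|D|\le X$ and $|G|\le Y_{1/2}+Y_{3/2}\le c_1X$. The choice $\mu=c_1$, $\nu=\pm1$ in (\ref{region}) gives in addition
\begin{equation}
\left|\,G-(Y_{1/2}-Y_{3/2})\,\right|\ \le\ c_1\,(X-D).
\label{corr}
\end{equation}
Thus the more the remainder is parity changing, the more precisely $\gamma^s_\pi$ is fixed by the measured helicity dependence.

If nothing is assumed about resonances, the method of Holstein and Nathan \cite{holstein94} amounts to $|D|\le X$ with $|a_\lambda|^2$ in place of $\hat\sigma_\lambda$. Our interval is contained in that one. By (\ref{factor}) the cross section of undetermined parity is reduced by at least
\begin{equation}
\sum_n\frac{1-\eta_n}{1+\eta_n}\,|a^n_\lambda|^2
\end{equation}
for each helicity. The improvement is strict as soon as one inelastic wave has a nonzero multipole.

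The construction leading to (\ref{xi}) uses only $I=1/2$ waves, in which the proton and neutron amplitudes are independent. The joint region for the two nucleons is therefore the product of the separate regions, and the half width for $(\alpha-\beta)^s_{p-n}$ is $X_p+X_n$. The cancellation of the nonresonant part in the proton-neutron difference, used in \cite{cao26b}, needs the one-pion-exchange model adopted there. It does not follow from isospin symmetry and the present data alone.

\subsection{The contribution from high energies}

Where no multipole analysis exists, (\ref{region}) is weak. A constant $\rho_T$ above $\Lambda$ contributes
\begin{equation}
\frac{\rho_T}{2\pi^2}\left[\frac{w}{\Lambda}+\frac1m\ln\frac{w+1}{w-1}\right]_{w=w(\Lambda)}
\end{equation}
to $X$. This is $2.6\times10^{-4}\,$fm$^3$ for $\rho_T=120\ \mu$b and $\Lambda=2$ GeV. In this region one usually relies on baryon Regge exchange, according to which $d_\lambda$ is much smaller than $\sigma_\lambda$ \cite{lvov99,cao26a}. That assumption can be replaced by a measurement.

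Let $\Psi_\lambda$ be the complete hadronic final state, normalized to $\|\Psi_\lambda\|^2=\sigma_\lambda$. With the parity operator ${\cal P}$ we have $d_\lambda=\langle\Psi_\lambda,{\cal P}\Psi_\lambda\rangle$. Decompose $\Psi_\lambda$ according to the c.m. direction $\bf n$ of the fastest baryon, so that $\|\Psi_\lambda({\bf n})\|^2=d\sigma_\lambda/d\Omega$. The operator ${\cal P}$ maps the states with direction $-\bf n$ isometrically onto those with direction $\bf n$. We apply the Cauchy-Schwarz inequality at fixed $\bf n$ and then to the sum over $\lambda$, and find
\begin{equation}
\tfrac12\left(|d_{1/2}|+|d_{3/2}|\right)\ \le\ \int d\Omega\,
\sqrt{\frac{d\sigma_T}{d\Omega}({\bf n})\;\frac{d\sigma_T}{d\Omega}(-{\bf n})}.
\label{overlap}
\end{equation}
The right side is the Bhattacharyya overlap \cite{bhatta43} of an unpolarized inclusive distribution with its mirror image. For a distribution proportional to $e^{\kappa\cos\theta}$ it equals $\sigma_T\,\kappa/\sinh\kappa$, so it is small for peripheral production. Inserted into (\ref{sr2}) and (\ref{sr3}), it bounds the parts above $\Lambda$.

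\subsection{Numerical estimates}

The evaluation of (\ref{region}) requires the tabulated CGLN and $\pi N$ amplitudes and is not carried out here. The size of the effects can be estimated from (\ref{L}) and (\ref{bg}). For this purpose we take the proton parameters of the $D$- and $F$-wave resonances from Tables 6 and 7 of MAID2007 \cite{drechsel07}, where $\psi$ is called $\phi_R$. The helicity average of $r^2$ is
\begin{equation}
I_r=\frac{2m}{M_R\Gamma}\left(|A_{1/2}|^2+|A_{3/2}|^2\right).
\label{Ir}
\end{equation}
We keep $r$, $b$ and $\Gamma$ constant and neglect the background in $T$. Because of these approximations the entries of Table \ref{tab} are estimates and not bounds.

\begin{table}[h]
\caption{Inelastic cross sections for the proton in $\mu$b, averaged over helicities. $I_r$ is given by (\ref{Ir}), $\sigma_{\rm bg}$ by (\ref{bg}) and $L$ by (\ref{L}). The values $\varphi=45^\circ$, $90^\circ$ and $135^\circ$ correspond to the lower half-maximum point, the peak and the upper half-maximum point. The last two columns show the branching rule $(1-b)I_r\sin^2\varphi$, which has equal values at $45^\circ$ and $135^\circ$.}
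\label{tab}
\begin{center}
\small
\begin{tabular}{lccc|rr|rrr|rr}
\hline
&&&&&&\multicolumn{3}{c|}{$L$}&\multicolumn{2}{c}{branching rule}\\
resonance&$P_n$&$b$&$\psi$&$I_r$&$\sigma_{\rm bg}$&$45^\circ$&$90^\circ$&$135^\circ$&$45^\circ$&$90^\circ$\\
\hline
$D_{13}(1520)$&$-$&0.60&$32^\circ$&98&69&92&28&4&20&39\\
$D_{15}(1675)$&$-$&0.45&$20^\circ$&2.1&0.4&1.4&1.0&0.1&0.6&1.1\\
$D_{33}(1700)$&$-$&0.15&$61^\circ$&89&80&86&18&11&38&75\\
\hline
$F_{15}(1680)$&$+$&0.70&$10^\circ$&60&6&22&17&1.5&9&18\\
$F_{35}(1905)$&$+$&0.10&$40^\circ$&1.2&0.6&1.2&0.6&0.0&0.5&1.1\\
$F_{37}(1950)$&$+$&0.40&$30^\circ$&31&13&27&14&0.0&9&19\\
\hline
\end{tabular}
\end{center}
\end{table}

On the low-energy side of the resonances, which the sum rules weight most strongly, $L$ exceeds the branching rule by factors between 2 and 5. The background (\ref{bg}) is concentrated in the two waves with $J^P=3/2^-$. There it is comparable with the whole two-pion cross section of the second resonance region, which is of the order of $100\ \mu$b \cite{braghieri95}. These are the waves in which the contact term for $S$-wave $\pi\Delta$ production acts \cite{stichel64}. In the present estimate they are singled out by single-pion data alone.

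The numbers depend sensitively on the $\pi N$ phase. If the $D_{13}$ resonance in $T$ is placed at 1515 MeV instead of the MAID value of 1530 MeV, the effective $\psi$ at that energy is $19^\circ$, and $\sigma_{\rm bg}$ drops from 69 to about $25\ \mu$b. A quantitative analysis should therefore use (\ref{linear}) or (\ref{z12}) with the measured $T$.

\section{Discussion}

We have shown that the $s$-channel parts of $\alpha$, $\beta$ and $\gamma_\pi$ can be treated without a model of multi-pion production. The branching correction of \cite{schumacher09} is replaced by Eq.~(\ref{main}), which needs no separation into resonance and background. The adjusted $E1/M1$ ratio is replaced by the range (\ref{fraction}). The polarizabilities then lie in the region (\ref{region}), whose center and boundary are given by measured quantities.

The same formula applies to the inelastic input of the recent evaluations \cite{cao26a,cao26b}. The matrix $\hat\Sigma$ contains the resonance poles and the interference term of (\ref{L}), which is missing when resonance and background cross sections are added. A model is needed at most for the distribution of the remainder $R$ over the partial waves, and Eq.~(\ref{region}) gives the largest error that this can cause.

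We have not obtained new central values, and the actual width of the region remains to be evaluated from the amplitude analyses. The limits are optimal with respect to unitarity at each energy and the stated data. Analyticity in the energy, further channels as in (\ref{multi}), or angular distributions as in (\ref{overlap}) may narrow them.

\appendix

\section{Unitary amplitudes with a given remainder}

Let $\eta$, $\delta$, $x_\lambda$, $y_\lambda$ and a real positive semidefinite matrix $R$ be given. Assume first $\eta<1$, and put $s=\sqrt{1-\eta^2}$ and $\tau=\sqrt{(1+\eta)/(1-\eta)}$. On the $\pi N$ channel and one further channel define
\begin{equation}
S=\begin{pmatrix}\eta\,e^{2i\delta}& is\,e^{i\delta}\\ is\,e^{i\delta}&\eta\end{pmatrix},\qquad
F_\lambda=\begin{pmatrix}e^{i\delta}(x_\lambda+iy_\lambda)\\ \tau y_\lambda+ix_\lambda/\tau\end{pmatrix}.
\end{equation}
This $S$ is symmetric and unitary. Using $s\tau=1+\eta$ and $s/\tau=1-\eta$, the two components of $S\bar F$ are
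\begin{align*}
e^{i\delta}\left[\eta(x-iy)+i(1+\eta)y+(1-\eta)x\right]&=e^{i\delta}(x+iy),\\
is\,(x-iy)+\eta\,(\tau y-ix/\tau)&=\tau y+ix/\tau ,
\end{align*}
so that (\ref{watson}) holds. Furthermore,
\[
\langle F_\lambda,F_{\lambda'}\rangle=(1+\tau^{-2})\,x_\lambda x_{\lambda'}
+(1+\tau^2)\,y_\lambda y_{\lambda'}=\hat\Sigma_{\lambda\lambda'} .
\]
For $\eta=1$ and $y_\lambda=0$ the second channel is omitted.

Now add two channels $j=1,2$ on which $S$ is the identity, with the real amplitudes $(F_\lambda)_j=(R^{1/2})_{j\lambda}$. They satisfy (\ref{watson}), leave $a_\lambda$ and $S_\pi$ unchanged, and add $R$ to the absorption matrix. Above the two-pion threshold each partial wave contains a continuum of $\pi\pi N$ states, so enough channels are available. For $N$ measured channels one applies the $2\times2$ construction with $\delta=0$ to each $\eta_c$, adds the two channels for $R$, and transforms back with $U$.

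\section{Resonance with an additional phase}

For the amplitudes (\ref{bw}) we have $\zeta=b(1-b)\sin^2\varphi$. The Born term contributes
\[
v\left[\re T-\bar T-i|T|^2\right]=iv\zeta
\]
to $\im a-\bar Ta$. The resonance term contributes
\[
\sqrt b\;r\sin\varphi\left[\sin(\varphi+\psi)-b\sin\varphi\,e^{i\psi}\right].
\]
Adding the two and dividing by $\sqrt\zeta$ gives
\begin{equation}
\frac{\im a-\bar Ta}{\sqrt\zeta}=
\frac{r\left[\sin\psi\cos\varphi+(1-b)\cos\psi\sin\varphi\right]}{\sqrt{1-b}}
+i\sqrt{\frac{b}{1-b}}\,\sin\varphi\left[(1-b)v-\sqrt b\;r\sin\psi\right].
\end{equation}
By (\ref{form1}) the squared modulus of this expression is $\hat\sigma-|a|^2$. The square of the real part is $L$, and the square of the imaginary part is the second term of (\ref{bwinel}).

\end{document}
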